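\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cat}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[The lifespan of perturbations of the catenoid]{On the sharp lifespan of perturbations of the catenoid under vanishing mean curvature flow on Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, the lifespan of perturbations of the catenoid supported away from the collar under hyperbolic vanishing mean curvature flow. No symmetry is assumed, and the smallness condition is scale invariant.
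\end{abstract}

\maketitle

\section{Introduction}

A timelike graph $x_3=\phi(t,x)$ in Minkowski space $\R^{1+3}$ has vanishing mean curvature when
\[
\partial_t\Big[\frac{\phi_t}{\sqrt{1+|\nabla\phi|^2-\phi_t^2}}\Big]-\operatorname{div}\Big[\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2-\phi_t^2}}\Big]=0 .
\]
Minimal surfaces in $\R^3$ are static solutions. The plane is stable \cite{Bren}, \cite{Lin}. The catenoid, whose upper half is the graph of $Q(r)=\log(r+\sqrt{r^2-1})$, is variationally unstable \cite{FS}. Its Jacobi operator has a negative eigenvalue $-\mu^2$, so the linearized flow has a mode growing like $e^{\mu t}$. Krieger and Lindblad \cite{KL} studied the radial data
\begin{equation}\label{eq:KL}
(\phi,\phi_t)|_{t=0}=\big(Q+f(\cdot/\lambda),\ \lambda^{-1}g(\cdot/\lambda)\big),
\end{equation}
with $(f,g)$ supported in $1<r<2$ and of size $\kappa_0\ll1$ in $H^N\times H^{N-1}$, $N\ge10$. They proved existence up to time $\lambda-C$, just before the perturbation reaches the collar $r=1$.

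Later work concerns data tuned so that the growing mode is suppressed. Donninger, Krieger, Szeftel and Wong \cite{DKSW} proved codimension one stability under rotation and reflection symmetry. Catenoids of dimension at least three were treated without symmetry in \cite{LOS}, \cite{OS}, \cite{Ta}. Singularities are known to form for closed strings in $\R^{1+2}$ \cite{NT}, for classes of axially symmetric membranes \cite{W}, \cite{CL}, and for large perturbations of the catenoid containing a piece of a cylinder \cite{DKSW}. These results do not determine how long the solutions of \cite{KL} live.

We answer this question here. The shortest lifespan in the class \eqref{eq:KL} is
\[
\lambda+\frac1\mu\log\frac{\lambda^{N-1}}{\kappa_0}+O(1).
\]
Theorem~\ref{thm:main} proves this without radial symmetry, for every $N\geq4$, for perturbations on both ends with no outer bound on the support, and for all amplitudes $\kappa_0\le c\lambda$. This range of amplitudes is optimal, since for $\kappa_0\gg\lambda$ the data need not be timelike. The upper bound is geometric: the solution has no continuation as a smooth timelike immersion. We also find the lifespan of individual solutions. For example, for any fixed nonnegative profiles $f,g$ in \eqref{eq:KL}, not necessarily small or radial, it is given up to $O(1)$ by an explicit Laplace integral (Corollary~\ref{cor}). We do not identify the $O(1)$ term, and for data whose growing mode widens the collar we obtain only the lower bound.

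The lower bound follows by tracking the growing mode in exponentially weighted norms, in the spirit of the ejection lemma of \cite{NS}. For the upper bound we show that the solutions leave the catenoid along a single ancient solution, an analogue of the special solutions of \cite{DM}. We then prove that its collar collapses, and that nearby solutions become singular whether or not they are symmetric.

\section{Local existence and linear estimates}

\subsection{The equation for the perturbation}
Parametrize the catenoid $\Cat$ by
\[
X_0(\rho,\varphi)=(r\cos\varphi,\ r\sin\varphi,\ \operatorname{arsinh}\rho),\qquad r=\sqrt{1+\rho^2}.
\]
Its metric is $d\rho^2+r^2d\varphi^2$, its curvature is $-r^{-4}$, and $n_0=r^{-1}(\cos\varphi,\sin\varphi,-\rho)$ is a unit normal. We write $\nabla$ for the covariant derivative, $\partial=(\partial_t,\nabla)$, and $\|\cdot\|$ for the norm of $L^2(\Cat)$. Fix a smooth vector field $\xi$ along $\Cat$, equivariant under the symmetries of $\Cat$, with
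\[
\xi\cdot n_0=1,\qquad \xi=-(r/\rho)e_3\quad\text{for }|\rho|\ge1 .
\]
We consider the surfaces $X_0+u\xi$. On the ends these are vertical graphs, as in \eqref{eq:KL}. Put
\[
\bu=(u,u_t),\qquad U=(r^{-2}u,\partial u).
\]
For small $U$ the map $F=(t,X_0+u\xi)$ is a timelike immersion. If $g$ is the induced metric, its mean curvature is the normal component of $g^{ab}\nabla_a\nabla_bF$. Solving for $u_{tt}$, we obtain the equation
\begin{equation}\label{eq:u}
u_{tt}+Hu=\NN:=h(x,U)\cdot\nabla\partial u+r^{-2}f(x,U),\qquad H=-\Delta-2r^{-4}.
\end{equation}
Here $H$ is the Jacobi operator, $h$ vanishes at $U=0$, and $f$ vanishes there to second order. The metric $g$ is a polynomial in $U$ whose coefficients are built from $\xi\cdot dX_0$, $r^2d\xi\cdot dX_0$, $r^2\xi\cdot d\xi$, $r^4d\xi\cdot d\xi$ and $|\xi|^2-1$. These are symbols of order $-1$, while $\nabla^2X_0$ and $r^2\nabla^2\xi$ are symbols of order $-2$. Hence
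\begin{equation}\label{eq:symb}
\partial_Uh(x,0)=O(r^{-1}),\quad \nabla_x^l\partial_U^mh=O(r^{-1-l})\ \ (l\ge1),\quad \nabla_x^l\partial_U^m(h,f)=O(r^{-l}).
\end{equation}
In particular $|h|\les|U|^2+r^{-1}|U|$. For solutions we also have $|\partial_tU|\les|\nabla U|+r^{-1}|U|$.

\subsection{Local existence}\label{sec:local}
For $\bu=(u_0,u_1)\in C_0^\infty(\Cat)^2$, the \emph{lifespan} $T(\bu)$ is the supremum of those $T$ for which there is a smooth timelike immersion $(t,X(t,\cdot))$ of $[0,T)\times\Cat$ with vanishing mean curvature, with initial position $X_0+u_0\xi$ and initial velocity $u_1\xi$, which equals $X_0$ outside a compact set on each compact time interval. It need not remain a graph over $\Cat$.

We use the standard local theory of quasilinear wave equations, applied in local graph representations; see \cite[Chapter 6]{H} and \cite[Section 2]{KL}.

(a) Equation \eqref{eq:u} is locally well posed in $H^4\times H^3$. The solution continues as long as $U$ is small in $L^\infty$ and bounded in $H^3$, and higher regularity is preserved.

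(b) Call a compact piece of a smooth timelike solution a \emph{domain of determinacy} if all past directed causal curves stay in it until they reach its base. Any solution with the same data on the base contains this piece, for as long as it exists. If a sequence of data converges near the base in $H^m\times H^{m-1}$, $m\ge4$, then the solutions, for as long as they exist, contain pieces converging in $C^{m-2}$ to any compact subset of its interior.

\subsection{Energy estimates}
Throughout, $\nu=\mu/2$. For tensors $w$ and $\gamma>0$, the one-dimensional Hardy inequalities in $\rho$ give
\begin{equation}\label{eq:hardy}
\begin{split}
\|r^{-1-\gamma}w\|&\les\|r^{-\gamma}\nabla w\|+\|w\|_{L^2(|\rho|\le1)},\\
\|e^{-\nu r}w\|&\les\|e^{-\nu r}\nabla w\|+\|w\|_{L^2(|\rho|\le1)}.
\end{split}
\end{equation}
The local terms can be omitted if $w$ vanishes on the collar $\rho=0$. We also have
\begin{equation}\label{eq:GN}
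\|\nabla^iw\|_{L^{2j/i}}\les\|w\|_{L^\infty}^{1-i/j}\|\nabla^jw\|^{i/j},\qquad \|w\|_{L^\infty}^2\les\|w\|\,\|\nabla^2w\|.
\end{equation}
The first follows by integration by parts. For the second, note that a minimal surface satisfies the Euclidean Sobolev inequality. Hence $\|w\|_{L^\infty}^2\les\|w\|_{L^4}\|\nabla w\|_{L^4}$ and $\|w\|_{L^4}^2\les\|w\|\|\nabla w\|$, and we combine these with $\|\nabla w\|^2\les\|w\|\|\nabla^2w\|$. Set
\begin{gather*}
n_j=\|\nabla^j\partial u\|,\qquad p_j=\|r^{-j-2}u\|+\sum_{i\le j}\|r^{i-j-1}\nabla^i\partial u\|,\\
\Lambda_j=\sum_{i\le j}\|r^{i-j-4}\nabla^iu\|,\qquad B=\|\nabla U\|_{L^\infty}+\|r^{-1}U\|_{L^\infty}.
\end{gather*}
Each term of $\Lambda_j$ is a term of $p_j$ with an extra weight $r^{-2}$.

\begin{lemma}\label{lem:energy}
If $u$ solves \eqref{eq:u} and $\|U\|_{L^\infty}$ is small, then
\[
n_j(t)\les n_j(t')+\int_{t'}^t(\Lambda_j+Q_j),
\]
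where the nonlinear contribution satisfies
\begin{align}
Q_j&\les\big(\|U\|_{H^{N-1}}^2+\|r^{-1}U\|_{H^{N-1}}\big)\|U\|_{H^{N-1}}\label{eq:Q1}
\intertext{if $N\ge4$, $j<N$ and $\|U\|_{H^{N-1}}\le1$, and}
Q_j&\les B\,(n_j+p_j)\label{eq:Q2}
\end{align}
if $j\le3$ and $B\le1$.
\end{lemma}

\begin{proof}
Apply $\nabla^j$ and use the energy identity for $\partial_t^2-\Delta-h\cdot\nabla\partial$. The potential and the curvature commutators contribute $\Lambda_j$. The quantity $Q_j$ consists of $\|\partial(h(x,U))\|_{L^\infty}n_j$ and the $L^2$ norm of $\nabla^j\NN-h\cdot\nabla^{j+1}\partial u$. The usual product estimates and \eqref{eq:symb} give \eqref{eq:Q1}.

For \eqref{eq:Q2}, note that $\|\nabla^jU\|+\sum_{i\le j}\|r^{i-j-1}\nabla^iU\|\les n_j+p_j$. The terms coming from $h$ with no $x$-derivative of the coefficient are products of at least two derivatives of $U$, of total order $j+1$. They are $O(B\|\nabla^jU\|)$ by the first inequality in \eqref{eq:GN}, applied to $U$ or $\nabla U$. By \eqref{eq:symb}, every other term is bounded pointwise by $Br^{i-j-1}|\nabla^iU|$ for some $i\le j$, except for $r^{-2}|\nabla U|^3$ when $j=3$. For that term, integrating by parts in $\int r^{-4}|\nabla U|^4$ gives
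\[
\|r^{-2}|\nabla U|^2\|\les\|U\|_{L^\infty}\big(\|r^{-2}\nabla^2U\|+\|r^{-3}\nabla U\|\big).\qedhere
\]
\end{proof}

\subsection{The linearized flow}
The Gauss map identifies the quadratic form of $H$ with that of $-\Delta_{S^2}-2$. So $H$ has exactly one negative eigenvalue $-\mu^2$, and $H\geq 0$ on the orthogonal complement of its eigenfunction $\psi$. We take $\psi>0$ and $\|\psi\|=1$; it is an even function of $\rho$. As in \cite{DKSW}, $\tilde\psi=r^{1/2}\psi$ solves
\[
\tilde\psi''=(\mu^2-V)\tilde\psi,\qquad V=\frac{6+\rho^2}{4r^4}.
\]
Since $V$ is integrable, $\psi\approx r^{-1/2}e^{-\mu r}$ and $|\nabla^j\psi|\les\psi$. Moreover
\begin{equation}\label{eq:psi}
(\tilde\psi'+\mu\tilde\psi)(\rho)=\int_\rho^\infty e^{-\mu(\rho'-\rho)}V\tilde\psi\,d\rho'\gtrsim r^{-2}\tilde\psi(\rho).
\end{equation}
The growing mode, its coefficient, and our norms are
\[
\Psi=(\psi,\mu\psi),\qquad a(\bu)=\frac1{2\mu}\int_\Cat(u_1+\mu u_0)\psi,\qquad \|\bu\|_{k,\gamma}=\|e^{-\gamma r}U\|_{H^k},
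\]
where $\gamma\in\{0,\nu\}$. By \eqref{eq:hardy}, $\|\bu\|_{k,\nu}\approx\|e^{-\nu r}\bu\|_{H^{k+1}\times H^k}$. Along solutions with $\|U\|_{H^3}$ small,
\begin{gather}
\Big|\frac{da}{dt}-\mu a\Big|=\frac{|\la\NN,\psi\ra|}{2\mu}\les\|\bu\|_{1,\nu}^2,\label{eq:a}\\
\|\NN\|_{H^2}\les\|U\|_{H^3}^2,\qquad
\|e^{-\nu r}\NN\|_{H^1}\les\big(\|U\|_{H^3}^2+\|r^{-1}U\|_{H^3}\big)\|\bu\|_{1,\nu}.\label{eq:N}
\end{gather}
In the last estimate the weight is placed on an undifferentiated factor $U$.

\begin{lemma}\label{lem:lin}
If $u_{tt}+Hu=0$ and $a(\bu(0))=0$, then for $t\ge0$ and $\gamma\in\{0,\nu\}$,
\[
\|\bu(t)\|_{k,\gamma}\les\la t\ra^{k+2}e^{\gamma t}\|\bu(0)\|_{k,\gamma}.
\]
\end{lemma}

\begin{proof}
Normalize the data. Let $\gamma=0$. The component of $u$ along $\psi$ decays. On the orthogonal complement the conserved energy controls the time derivative. Thus $\|u_t\|\les1$, and so $\|r^{-2}u\|\les\la t\ra$.

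Let $\gamma=\nu$. To estimate $u(t)$ on $|\rho|\le m$, cut the data off between $|\rho|=m+t$ and $m+t+1$. The new data have $\|\cdot\|_{0,0}\les e^{\nu(m+t)}$ and $|a|\les e^{-\nu(m+t)}$. Subtracting their growing mode and using the first case, we get $\|r^{-2}u(t)\|_{L^2(|\rho|\le m)}\les\la t\ra e^{\nu(m+t)}$. Now sum over unit shells.

In both cases, therefore, $\|e^{-\gamma r}r^{-4}u\|\les\la t\ra e^{\gamma t}$. Since $|\nabla r|\le1$, the quantities $e_j=\|e^{-\gamma r}\nabla^j\partial u\|$ satisfy
\[
e_j'\le\gamma e_j+C\sum_{i<j}e_i+C\|e^{-\gamma r}r^{-4}u\|.
\]
Induction on $j$, together with \eqref{eq:hardy}, finishes the proof.
\end{proof}

\section{The lifespan of perturbations away from the collar}

Let $T_N(\lambda,\kappa)$ be the infimum of $T(\bu)$ over all $\bu\in C_0^\infty(\Cat)^2$ which are supported in $|\rho|\ge\lambda$ and satisfy the scale invariant bound
\begin{equation}\label{eq:class}
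\sum_{j=0}^{N-1}\lambda^{j-1}\|\nabla^j(\nabla u_0,u_1)\|\le\kappa .
\end{equation}

\begin{theorem}\label{thm:main}
For each $N\ge4$ there are $\kappa_N,C_N>0$ such that for all $\lambda\ge1$ and $0<\kappa\le\kappa_N$,
\[
\Big|\,T_N(\lambda,\kappa)-\lambda-\frac1\mu\log\frac{\lambda^{N-2}}{\kappa}\Big|\le C_N .
\]
The upper bound is achieved by radial data supported in $\lambda<\rho<\lambda+1$.
\end{theorem}

For $\lambda\ge2$ the data \eqref{eq:KL} are supported in $\rho\ge\sqrt{\lambda^2-1}$ and correspond to $\kappa\approx\kappa_0/\lambda$. The extremal data are also of the form \eqref{eq:KL}. This gives the formula in the introduction. We deduce the theorem from a statement about individual solutions.

\begin{theorem}\label{thm:ind}
There is an integer $N_0$, and for each $N\ge4$ there are $\kappa_*,C>0$, with the following property. Let $\lambda\ge0$, $S\ge C$ and $t_0=\lambda+S$. Let $\bu\in C_0^\infty(\Cat)^2$ be supported in $|\rho|\ge\lambda$, with
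\begin{equation}\label{eq:hyp}
|a(\bu)|\le e^{-\mu t_0},\qquad (1+\lambda)S^{4N+40}\|\bu\|_{N-1,\nu}^2\le e^{-\mu t_0}.
\end{equation}
\begin{itemize}
\item[(i)] If $\sum_{j\le3}t_0^{j-1}\|\nabla^j(\nabla u_0,u_1)\|\le\kappa_*$, then $T(\bu)\ge t_0-C$.
\item[(ii)] If $N\ge N_0$ and $a(\bu)=-e^{-\mu t_0}$, then $T(\bu)\le t_0+C$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\kappa\lambda^{2-N}$, so that $\delta\le\kappa_N$ and $\lambda\le\delta^{-1/2}$. Repeated use of \eqref{eq:hardy} gives $\|\bu\|_{N-1,\nu}\les\delta e^{-\nu\lambda}$, and then $|a(\bu)|\le C'\delta e^{-\mu\lambda}$. Define $S$ by $e^{-\mu S}=C'\delta$. Condition \eqref{eq:hyp} holds because $\lambda\delta S^{4N+40}$ is small. The sum in (i) is at most $\kappa(1+S/\lambda)^2\les\kappa\log^2(1/\kappa)$. This proves the lower bound.

For the upper bound take $u_0=0$ and $u_1=-c\delta\lambda^{-1/2}\chi(\rho-\lambda)$, with $0\le\chi\in C_0^\infty(0,1)$ nonzero and $c$ small. Then \eqref{eq:class} holds, $-a(\bu)\approx\delta e^{-\mu\lambda}$, and $\|\bu\|_{N_0-1,\nu}\les\delta e^{-\nu\lambda}$. Apply (ii) with $N_0$ in place of $N$.
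\end{proof}

\begin{cor}\label{cor}
{\rm(a)} Let $f,g\in C_0^\infty(\R^2\setminus\{0\})$ be nonnegative and not both zero. As $\lambda\to\infty$, the lifespan of the data \eqref{eq:KL} on the upper end is
\[
-\frac1\mu\log\int_{\R^2}\frac{e^{-\mu|x|}}{|x|^{1/2}}\big(f(x/\lambda)+\lambda^{-1}g(x/\lambda)\big)dx+O(1).
\]
In particular it is $\lambda d+o(\lambda)$, where $d=\operatorname{dist}(0,\operatorname{supp}(f+g))$.

{\rm(b)} If $\bu\in C_0^\infty(\Cat)^2$ and $a(\bu)<0$, then $T(\eps\bu)=\mu^{-1}\log(1/\eps)+O(1)$ as $\eps\downarrow0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ind} with $N=N_0$, support parameter $0$, and $t_0=\mu^{-1}\log(1/|a|)$. Part (b) is immediate.

In (a), $-a$ is comparable to the displayed integral, so $t_0/\lambda\to d$. The sum in (i) is $O(\lambda^{-1})$. To verify \eqref{eq:hyp}, put
\[
G(\varrho)=\int_{|y|\le\varrho}(f+g)\,dy,\qquad J_p=\int_0^\infty e^{-\mu\lambda\varrho}G^p\,d\varrho .
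\]
Interpolation between $L^1$ and high derivatives gives $\|(f,g)\|_{C^{N_0}(|y|\le\varrho)}\les_\eps G^{1-\eps}$ for every small $\eps>0$. In particular $G'\les_\eps G^{1-\eps}$, and integration by parts gives $\lambda J_p\les_\eps J_{p-\eps}$ for $1\le p\le2$. Iterating, $J_{3/2}\les_m\lambda^{-m}J_1$ for every $m$. Since $\|\bu\|_{N_0-1,\nu}^2\les\lambda^3J_{3/2}$ and $|a|\gtrsim J_1$, we obtain \eqref{eq:hyp}.
\end{proof}

We turn to Theorem~\ref{thm:ind}. Write $s=t-t_0$ and $A=e^{\mu s}$. The following proposition describes the motion after the perturbation has reached the collar.

\begin{prop}\label{prop:exit}
For $N\ge4$ there is $s_0<0$ with the following property. Let $S$ be large, $0\le\eta\le S^{-N-8}$ and $|b|\le1$. Suppose that at $s=-S$ we have $\bu=bA\Psi+\bv$, where $\bv\in H^N\times H^{N-1}$ and
\[
\|\bv\|_{N-1,0}\le\eta^2,\qquad\|\bv\|_{1,\nu}\le\eta^2A^{1/2},\qquad|a(\bv)|\le\eta^2A .
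\]
Then the solution of \eqref{eq:u} exists on $[-S,s_0]$, and there
\begin{equation}\label{eq:exit}
\|\bu\|_{N-1,0}\les\eta+A,\qquad\|\bu-bA\Psi\|_{2,0}\les\eta+A^2 .
\end{equation}
\end{prop}

\begin{proof}
We bootstrap the bounds
\[
\|\bu\|_{N-1,0}\le K(\eta+A),\qquad\|\bu\|_{1,\nu}\le K(\eta A^{1/2}+A).
\]
Let $\bu^\perp=\bu-a(\bu)\Psi$. By \eqref{eq:a}, \eqref{eq:N}, Lemma~\ref{lem:lin} and Duhamel's formula,
\begin{align*}
|a(\bu)-bA|&\les K^2(S\eta^2A+A^2),\\
\|\bu^\perp\|_{2,0}&\les K^2(S^5\eta^2+A^2),\\
\|\bu^\perp\|_{1,\nu}&\les K^2(S^4\eta^2A^{1/2}+\eta A+A^2),
\end{align*}
with constants independent of $K$. Choose $s_0$ with $K^2e^{\mu s_0}\ll1$. For $j\geq1$ we have $\Lambda_j\les\|\bu\|_{j-1,0}$. So Lemma~\ref{lem:energy} with \eqref{eq:Q1} gives, by induction,
\[
\|\bu\|_{j,0}\les A+K^2S^{j+3}\eta^2,\qquad2\le j\le N-1 .
\]
Taking first $K$ and then $S$ large improves both bootstrap bounds and proves \eqref{eq:exit}.
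\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}(i)]
Set
\[
L=S+\nu^{-1}\log S,\qquad\eps=(1+\lambda)^{-1/2}S^{-2N-19},\qquad\eta=S^{-N-8}.
\]
Let $\tilde u$ be the solution whose data are $\bu$, cut off between $|\rho|=\lambda+L$ and $\lambda+L+1$. By \eqref{eq:hyp}, at $t=0$,
\[
\|\tilde\bu\|_{N-1,0}\les\eps,\qquad\|\tilde\bu\|_{1,\nu}\les\eps e^{-\nu t_0},\qquad|a(\tilde\bu)-a(\bu)|\les\eps e^{-\mu t_0}.
\]

\smallskip\noindent{\bf The truncated solution.} This step uses only \eqref{eq:hyp}. For $t\le\lambda$, $\tilde u$ vanishes on $|\rho|\le\lambda-t$. By \eqref{eq:hardy}, $n=\|\partial\tilde u\|_{H^{N-1}}$ then controls $\|\tilde\bu\|_{N-1,0}$, and $\Lambda_j\les\la\lambda-t\ra^{-2}n$. Lemma~\ref{lem:energy} gives
\[
n(t)\les\eps+\int_0^t\big(\la\lambda-t'\ra^{-2}+n^2+\la\lambda-t'\ra^{-1}n\big)\,n\,dt'.
\]
Since $\lambda\eps^2+\eps\log(2+\lambda)\ll1$, we get $n\les\eps$ on $[0,\lambda]$.

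Next let $Y=\sum_{j\le1}\|e^{-\nu r}\nabla^j\partial\tilde u\|\approx\|\tilde\bu\|_{1,\nu}$. The weighted energy identity for $\partial_t^2-\Delta$ and \eqref{eq:N} give
\[
Y'\le\nu Y+C\big(\la\lambda-t\ra^{-2}+\eps^2+\eps\la\lambda-t\ra^{-1}\big)Y .
\]
Hence $Y\les\eps A^{1/2}$ on $[0,\lambda]$. With $b=e^{\mu t_0}a(\bu)$, \eqref{eq:a} now yields
\[
|a(\tilde\bu)-bA|\les(\eps+\lambda\eps^2)A\qquad\text{at }t=\lambda .
\]
As $\eps+\lambda\eps^2+e^{-\nu S}\ll\eta^2$, Proposition~\ref{prop:exit} applies to $\tilde u$ from time $\lambda$ on.

The propagation speed for $\tilde u$ is at most $1+C\|h\|_{L^\infty}$, and
\[
\int_0^{t_0+s_0}\|h\|_{L^\infty}dt\les\lambda\eps^2+\eps\log(2+\lambda)+S\eta+e^{\mu s_0}\ll1,
\]
after decreasing $s_0$ if necessary. Hence, as long as the solution with data $\bu$ exists,
\begin{equation}\label{eq:agree}
\text{it contains the graph of $\tilde u$ over }\{|\rho|\le\lambda+L-1-t,\ t\le t_0+s_0\}.
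\end{equation}

\smallskip\noindent{\bf Energy bounds for the full solution.} Let $u$ solve \eqref{eq:u} with data $\bu$. For $t\le t_0+s_0$ put
\[
\ell(t)=\begin{cases}\lambda-t,&t<\lambda,\\ \lambda+L-1-t,&t\ge\lambda,\end{cases}\qquad
m(t)=\begin{cases}0,&t<\lambda,\\ S\eta+A,&t\ge\lambda.\end{cases}
\]
By \eqref{eq:exit} and \eqref{eq:agree}, both $m_0(t)=\|U\|_{H^3(|\rho|\le\ell(t))}$ and $\int_0^tm_0$ are $O(m(t))$. Also $\int\la\ell\ra^{-2}dt\les1$. For $j\le3$, \eqref{eq:hardy} gives
\[
p_j+\|\nabla^jU\|\les n_j+m_0,\qquad\Lambda_j\les\la\ell\ra^{-2}n_j+m_0 .
\]
In particular $\|U(0)\|_{L^\infty}$ and $B(0)$ are small, by \eqref{eq:GN}. Assume that $B\le1$ and $\int_0^tB\le c_1$, with $c_1$ small. Then $\|U\|_{L^\infty}$ remains small, since $|\partial_tU|\les B$. Lemma~\ref{lem:energy} with \eqref{eq:Q2}, and Gr\"onwall's inequality, give separately for each $j\le3$
\[
n_j(t)\les\kappa_*t_0^{1-j}+m(t).
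\]
Integrating from the collar, we have $\|r^{-1}U\|_{L^\infty}\les\|\nabla U\|_{L^\infty}+m$. Therefore \eqref{eq:GN} gives
\[
B\les(\kappa_*+m)^{1/2}(\kappa_*t_0^{-2}+m)^{1/2}\les\kappa_*t_0^{-1}+m^{1/2},
\]
and so $\int B\les\kappa_*+S^{3/2}\eta^{1/2}+e^{\nu s_0}$. This improves our assumptions if $\kappa_*$ is small and $-s_0$, $S$ are large. Thus $u$ exists up to time $t_0+s_0$.
\end{proof}

\section{Collapse of the collar}

In this section we prove Theorem~\ref{thm:ind}(ii).

\subsection{The limiting solution}

\begin{lemma}\label{lem:W}
Let $N\geq5$, and take any sequence of solutions as in Proposition~\ref{prop:exit} with $b=-1$ and $S\to\infty$. At each time $s\le s_0$ they converge in $H^{N-1}_{loc}\times H^{N-2}_{loc}$ to a solution $W$ which does not depend on the sequence. It is smooth, axially symmetric, and even in $\rho$.
\end{lemma}

\begin{proof}
By compactness, subsequences converge to solutions on $(-\infty,s_0]$ which satisfy \eqref{eq:exit} with $\eta=0$. Let $\mathbf d$ be the difference of two such solutions, and put $Z=\sup_{s\le s'}A^{-2}\|\mathbf d\|_{2,0}<\infty$. For $s\le s'$ their nonlinearities differ by $O(A^3Z)$ in $H^1$. By Lemma~\ref{lem:lin} the linear flow grows at most like $e^{\mu t}$. Duhamel's formula from $-\infty$ therefore gives $\|\mathbf d\|_{1,0}\les A^3Z$. The energy estimate for the twice differentiated difference equation gives
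\[
\|\nabla^2\partial d\|\les\int_{-\infty}^s\big(\|\mathbf d\|_{1,0}+A\|\mathbf d\|_{2,0}\big)\les A^3Z .
\]
Hence $Z\les e^{\mu s'}Z$. So $Z=0$ for $s'$ very negative, and $\mathbf d=0$.

Let $W_S$ be the solution with data $-A\Psi$ at $s=-S$. These solutions have both symmetries, and Proposition~\ref{prop:exit} applies to them with $\eta=0$ and every $N$. Since $W_S\to W$ and regularity persists, the remaining claims follow.
\end{proof}

\subsection{Cylindrical coordinates}
Consider a solution of revolution with profile $(R,z)(s,\sigma)$, parametrized so that points move normally. Let the unit tangent of the profile be $(\sin\omega,\cos\omega)$, the normal $n=(\cos\omega,-\sin\omega)$, and the velocity $\sin\theta\,n$. Vanishing mean curvature means that $\partial_s\sin\theta=-\cos^2\theta\operatorname{div}n$. It follows that the area element divided by $\cos\theta$ is constant in time, so we may normalize $\sigma$ by $R|(R_\sigma,z_\sigma)|=\cos\theta$. Then
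\[
\theta_s=R\omega_\sigma-q,\qquad\omega_s=R\theta_\sigma,\qquad z_\sigma=q:=R^{-1}\cos\theta\cos\omega .
\]
With $\alpha=\theta+\omega$, $\beta=\theta-\omega$ and the null vector fields $D_\pm=\partial_s\pm R\partial_\sigma$, the system becomes
\begin{equation}\label{eq:sys}
\begin{gathered}
D_-\alpha=D_+\beta=-q=-\frac{\cos\alpha+\cos\beta}{2R},\\
2R_s=\sin\alpha+\sin\beta,\qquad(R^2)_\sigma=\sin\alpha-\sin\beta .
\end{gathered}
\end{equation}
Conversely, the last relation is propagated by the others, and a solution with $R>0$ and $|\theta|<\pi/2$ defines a timelike hypersurface with vanishing mean curvature. The last relation expresses $R_\sigma$ without derivatives, so the differentiated equations are linear in their highest derivatives. Consequently solutions of \eqref{eq:sys} stay smooth as long as $R$ is bounded below. We only consider solutions with $R,\theta$ even and $z,\omega$ odd in $\sigma$.

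We look for an invariant region for characteristic derivatives, a method used for radial graphs, with other quantities, in \cite{CL}. Put
\[
P=D_+\alpha-\frac{\cos\alpha}R,\qquad\Pi=D_+\alpha+\frac{\cos\alpha}R,\qquad\Gamma=\frac{2\sin\alpha+\sin\beta}{2R}.
\]
From $D_+R=\sin\alpha$, $D_-R=\sin\beta$ and $[D_-,D_+]=\frac{\sin\alpha+\sin\beta}{2R}(D_+-D_-)$ we find
\[
D_-D_+\alpha=\Gamma D_+\alpha+\frac{3q\sin\alpha}{2R},\qquad D_-\frac{\cos\alpha}R=\frac{q\sin\alpha}R-\frac{\cos\alpha\sin\beta}{R^2}.
\]
Therefore
\begin{align}
D_-P&=\Gamma P+\frac{5\cos\alpha\cos\omega+\cos\theta}{2R^2}\sin\theta,&2D_+\theta&=P-\frac{\sin\omega}R\sin\theta,\label{eq:P}\\
D_-\Pi&=\Gamma\Pi+\frac{\cos\alpha\cos\theta+5\cos\omega}{2R^2}\sin\omega,&2D_+\omega&=\Pi+\frac{\sin\theta}R\sin\omega .\label{eq:Pi}
\end{align}

\begin{lemma}\label{lem:signs}
Suppose that $R>0$ and $|\alpha|,|\beta|\le\pi/2$ on a compact symmetric domain of determinacy for \eqref{eq:sys}. If the inequalities
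\begin{equation}\label{eq:signs}
\theta\le0,\quad P\le0\quad\text{for all }\sigma,\qquad\omega\ge0,\quad\Pi\ge0\quad\text{for }\sigma\ge0
\end{equation}
hold on its base, then they hold throughout.
\end{lemma}

\begin{proof}
The two coefficients with denominator $2R^2$ are nonnegative. Integrate \eqref{eq:P} along characteristics. The supremum $Z(s)$ of the positive parts of $\theta$ and $P$ then satisfies $Z(s)\le C\int^sZ$, so it vanishes. The same argument applies to the negative parts of $\omega$ and $\Pi$ on $\sigma\ge0$. There a backward $D_-$ curve reaches the base, and a backward $D_+$ curve reaches either the base or the line $\sigma=0$, on which $\omega=0$.
\end{proof}

\begin{lemma}\label{lem:Wsigns}
Fix $s_1$ sufficiently negative and put $A_1=e^{\mu s_1}$. At time $s_1$ and for $|\rho|\le A_1^{-3/2}$, the solution $W$ satisfies \eqref{eq:signs} and $|\alpha|,|\beta|<\pi/2$. Also $-\theta(s_1,0)\approx A_1$.
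\end{lemma}

\begin{proof}
On the catenoid $\theta=0$ and $\omega=\arctan\rho$. At the initial time of $W_S$ we have $\theta=-\mu A\psi+O(A^2\psi^2)$. The second equation in \eqref{eq:P} then gives
\[
P=-2\mu Ar^{-1/2}(\tilde\psi'+\mu\tilde\psi)+O(A^2\psi^2).
\]
Also $\Pi=2r^{-2}+O(A\psi)$ and $\omega_\rho=r^{-2}+O(A\psi)$. By \eqref{eq:psi}, the inequalities \eqref{eq:signs} hold at that time if $S$ is large.

By \eqref{eq:exit}, $W_S$ satisfies $|U|\les A\psi+A^2$. On the domain of determinacy $\{|\rho|\le A^{-3/2},\ -S\le s\le s_1\}$ this is much smaller than $r^{-1}$. Hence $|\alpha|,|\beta|\le\pi/2-c/r$ there. Apply Lemma~\ref{lem:signs} and let $S\to\infty$. The last claim follows from \eqref{eq:exit}.
\end{proof}

\begin{prop}\label{prop:pinch}
There is $T_W<\infty$ with the following property. Write $\tau=T_W-s$ and $\vartheta(\tau)=\theta(s,0)+\pi/2$. The data of $W$ at time $s_1$ have a smooth timelike development $\Omega$ which contains $\{|\sigma|\le10\tau^2\}$ for small $\tau>0$, and each $\Omega\cap\{\tau\geq\tau'\}$, $\tau'>0$, is a domain of determinacy. The function $\vartheta$ is nondecreasing, and as $\tau\to0$ in $\Omega$,
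\begin{gather}
\vartheta\to0,\qquad\vartheta\gtrsim\tau,\qquad\tau\vartheta'/\vartheta\to1,\qquad R/\tau\to1,\label{eq:pinch1}\\
\tau^{2j}\big|\partial_\sigma^j(\alpha,\beta,R/\tau)\big|\les_j\tau^{3/2}\qquad(j\ge1).\label{eq:pinch2}
\end{gather}
\end{prop}

\begin{proof}
{\bf The collar reaches the axis.} Let $[-\sigma_1,\sigma_1]$ correspond to $|\rho|\le A_1^{-3/2}$. Call $\sigma_0\in(0,\sigma_1)$ good if \eqref{eq:sys} has a smooth solution with $R>0$ on the compact triangle $\Delta(\sigma_0)$ bounded by $[-\sigma_0,\sigma_0]$ and the two incoming characteristics from its endpoints. The good values form an open interval $(0,\sigma_*)$.

We claim that $|\alpha|,|\beta|<\pi/2$ on good triangles. By continuity in $\sigma_0$, it suffices to deduce the strict inequalities from the weak ones. The weak ones give \eqref{eq:signs}. On $\sigma=0$ we then have
\begin{equation}\label{eq:centre}
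\theta_s=\frac P2\le0,\qquad\partial_s\frac{\cos\theta}R=-\frac{\Pi\sin\theta}{2R}\ge0,
\end{equation}
so $|\alpha|<\pi/2$ on this line. For $\sigma\ge0$ we have
\begin{equation}\label{eq:Dalpha}
|D_+\alpha|\le R^{-1}\cos\alpha,
\end{equation}
so $\alpha$ cannot reach $\pm\pi/2$ there. For $\sigma<0$ we have $\alpha\le0$ and $D_+\alpha\le R^{-1}\cos\alpha$. If $\alpha=-\pi/2$ at such a point, this would persist along the forward $D_+$ curve up to $\sigma=0$, which is impossible. The claim for $\beta$ follows by symmetry.

By \eqref{eq:centre}, $R_s(s,0)\le\sin\theta(s_1,0)$, so good triangles have height $O(A_1^{-1})$. Since $|D_-R|\le1$, their bases lie in $R\les A_1^{-1}\ll A_1^{-3/2}$. Thus $\sigma_*<\sigma_1$. Let $T_W$ be the limit of the times of their vertices. The sign of $\omega$ gives $R(s,\sigma)\ge R(s,0)$. Hence $R(s,0)\to0$ as $s\to T_W$, for otherwise $\sigma_*$ would be good. The solution extends smoothly to the limiting triangle $\Delta_*=\{|\sigma|\le\gamma_*(s),\ s<T_W\}$, on which
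\[
c\tau\le R\le\tau,\qquad\gamma_*\le\tau^2/2 .
\]
Here and below constants may depend on $s_1$. By \eqref{eq:centre} we also have $\vartheta\gtrsim\tau$.

\smallskip\noindent{\bf The speed tends to one.} Put $\tilde\alpha=\alpha+\pi/2$ and $\tilde\beta=\beta+\pi/2$. Along the $D_-$ curve $\gamma_*$ we have $D_-\alpha\le-\cos\alpha/(2\tau)$, so $\tilde\alpha\to0$ on it.

Take a point $(s,\sigma)\in\Delta_*$ near the vertex with $\sigma\ge0$. Its backward $D_+$ curve meets $\sigma=0$ at a time $T_W-\tau'$ with $c(\tau'^2-\tau^2)\le2\sigma\le\tau^2$. Thus $\tau'\approx\tau$, and \eqref{eq:Dalpha} gives $\tilde\alpha(s,\sigma)\approx\vartheta(\tau')$. Applied on $\gamma_*$, this shows that the monotone function $\vartheta$ tends to $0$. Since $0<\tilde\beta\le\tilde\alpha$ for $\sigma\ge0$, it then shows that $\tilde\alpha,\tilde\beta\to0$ uniformly in $\Delta_*$.

\smallskip\noindent{\bf Extension beyond the last characteristic.} Let $\gamma$ be a $D_-$ curve starting slightly to the right of $\sigma_*$. Let $\Omega$ be the symmetric region bounded by $\gamma$ until it meets the parabola $\sigma=10\tau^2$, and by this parabola afterwards. Let $m(s)$ be the maximum of $|\tilde\alpha|$ and $|\tilde\beta|$ on the time slice of $\Omega$. Choose $s_2$ close to $T_W$, and then $\gamma$ close to $\gamma_*$. The solution exists in $\Omega$ up to time $s_2$, and $m(s_2)$ is as small as we wish. We have
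\[
D_-\tilde\alpha=D_+\tilde\beta=-(\sin\tilde\alpha+\sin\tilde\beta)/(2R),
\]
so $m$ is nonincreasing for $s\ge s_2$, by the maximum principle. Since $R(s,0)=\int_0^\tau\cos\vartheta$ and $|(R^2)_\sigma|\le m^2$, we obtain
\[
R=\tau(1+O(m^2)),\qquad R_\sigma=O(m^2/\tau).
\]
Thus the parabola is spacelike, and the solution exists in all of $\Omega$. Moreover $(\gamma-\gamma_*)'\ge-Cm^2(\gamma-\gamma_*)/\tau$ gives $\gamma-\gamma_*\gtrsim\tau$, so $\gamma$ does meet the parabola.

\smallskip\noindent{\bf Derivative bounds.} Let $M_j(s)$ be the maximum of $|\partial_\sigma^j\alpha|$ and $|\partial_\sigma^j\beta|$ on the time slice. Differentiating \eqref{eq:sys}, we get
\[
D_-\partial_\sigma^j\alpha=\Big(jR_\sigma+\frac{\sin\alpha}{2R}\Big)\partial_\sigma^j\alpha+\frac{\sin\beta}{2R}\,\partial_\sigma^j\beta+\mathcal R_j,
\]
and symmetrically for $\beta$. Both fractions equal $-(1+O(m^2))/(2\tau)$. At a maximum point the diagonal term compensates for the off-diagonal one, so in the sense of Dini derivatives
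\[
M_j'\le C_jm^2\tau^{-1}M_j+\sup|\mathcal R_j| .
\]
For $j=1$ we have $\mathcal R_1=qR_\sigma/R$. Here $|q|\les m/\tau$, and $|R_\sigma|\les m|\omega|/\tau\les m\tau M_1$ because $\omega(s,0)=0$. So $M_1'\les m^2\tau^{-1}M_1$, and $M_1\les\tau^{-1/2}$. This gives \eqref{eq:pinch2} for $j=1$, and also $m\le\vartheta+C\tau^{3/2}\to0$.

Suppose that \eqref{eq:pinch2} holds below order $j$. The equation for $(R^2)_\sigma$ gives it for $R$ at order $j$. The remainder $\mathcal R_j$ consists of the terms $\partial_\sigma^iR\,\partial_\sigma^{j+1-i}\alpha$, $2\le i\le j$, and the terms of $\partial_\sigma^jq$ which contain no $j$-th derivative of an angle. Hence $|\mathcal R_j|\les\tau^{1/2-2j}$. As $m\to0$, integration gives $M_j\les\tau^{3/2-2j}$.

On $\sigma=0$ we now have $\vartheta'=R^{-1}\sin\vartheta+O(\tau^{1/2})$, which completes \eqref{eq:pinch1}. Finally, $|\theta-\theta(s,0)|\les\tau^{3/2}\ll\vartheta$, so $|\theta|<\pi/2$ in $\Omega$ for small $\tau$. Moving $\gamma$ closer to $\gamma_*$ ensures this at earlier times too.
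\end{proof}

\subsection{Light cone coordinates}
We now drop all symmetry assumptions. In this subsection write the Minkowski metric as $-2\,dt\,dx^-+|dy|^2$, with $y\in\R^2$, so that $t=x^+$ is a null coordinate. For a timelike graph $x^-=p(t,y)$ put
\[
v=\nabla_yp,\qquad c=(2p_t+|v|^2)^{1/2}>0 .
\]
The Euler--Lagrange equation of the volume $\int c$ is $(1/c)_t+\operatorname{div}_y(v/c)=0$. This gives the fluid formulation of Bordemann and Hoppe \cite{BH}:
\begin{equation}\label{eq:fluid}
(\partial_t+v\cdot\nabla_y)c=c\operatorname{div}_yv,\qquad(\partial_t+v\cdot\nabla_y)v=c\nabla_yc .
\end{equation}
The flow lines of $\partial_t+v\cdot\nabla_y$ are timelike curves in the graph. Our model is the solution
\begin{equation}\label{eq:model}
p=\frac{y_1^2}{2t}+\frac{t^3}6,\qquad c=-t,\qquad v=(y_1/t,0),\qquad t<0 .
\end{equation}
The proof of the next lemma uses Alinhac's good unknown \cite{Al}. As in Christodoulou's work on shocks \cite{Ch}, the top order energy is allowed to blow up at a rate independent of its order.

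\begin{lemma}\label{lem:stable}
There are an integer $k$ and $\eps_1,C>0$ with the following property. Let $M$ be a smooth timelike immersed hypersurface with vanishing mean curvature. Suppose that $M$ contains a graph over a neighborhood of the disc $\{t=-1,\ |y|\le8\}$, and that on this disc $(c,v)$ is within $\eps_1$ of \eqref{eq:model} in $C^{k+1}$. Then $M$ contains a timelike curve which starts over the disc, has coordinate length at most $C$, and has no future endpoint in $M$.
\end{lemma}

\begin{proof}
Suppose not. Label the points of the disc by
\[
\zeta=\Big(y_1,\ \int_0^{y_2}c(-1,y_1,y')^{-1}dy'\Big).
\]
Let $y=Y(t,\zeta)$ be the flow lines in the open set $M'\subset M$ where $(t,y)$ are local coordinates. Then $\det\partial_\zeta Y=c$ initially, hence always, by \eqref{eq:fluid}. In the variables $(t,\zeta)$,
\begin{equation}\label{eq:lag}
Y_t=v,\qquad c_t=V_iv^i,\qquad v^i_t=V_ic,\qquad V_i=c\,\partial_{y_i}=(\operatorname{cof}\partial_\zeta Y)_i^{\,j}\,\partial_{\zeta_j}.
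\end{equation}
The fields $V_i$ are linear in $\partial_\zeta Y$ and divergence free in $\zeta$. The model becomes
\[
Y=(-t\zeta_1,\zeta_2),\qquad v=(-\zeta_1,0),\qquad c=-t .
\]
It solves the polynomial system \eqref{eq:lag} for all $t$, and it is affine in $\zeta$. Let $d$ be the difference between $(Y,v,c)$ and the model. All norms are taken on the discs $B_t=\{|\zeta|\le4-3t\}$. Let $t_*\le1/2$ be the supremum of the times up to which the flow is defined on these discs and $\|d\|_{C^2}\le\delta_1$. We will choose first $k$, then $\delta_1$, and then $\eps_1$.

We have $c_t=-1+O(\delta_1)$ and $|\partial_\zeta c|\les\delta_1$. So $c$ decreases at rate at least $1/2$ along curves of speed at most $3$. Since $c>0$, it follows that
\begin{equation}\label{eq:cmin}
c_*(t):=\min_{B_t}c\ge(t_*-t)/2 .
\end{equation}

For a multi-index $|I|=k$ put $Z=\partial_\zeta^IY$ and $\dot w=\partial_\zeta^Iw-Z\cdot\nabla_yw$, where $w$ is $c$ or a component of $v$. Let $\mathcal R$ denote sums of products $\partial_\zeta^{i+1}d\,\partial_\zeta^{j+1}d$ with $i+j=k$ and $i,j\ge1$. Then $\|\mathcal R\|_{L^2}\le C_k\delta_1\|d\|_{H^k}$. Leibniz' rule gives
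\begin{align*}
\partial_\zeta^Ic&=c\operatorname{div}_yZ+\mathcal R,\\
\partial_\zeta^I(V_iw)&=V_i\partial_\zeta^Iw+c(\operatorname{div}_yZ)\,\partial_{y_i}w-c\,\partial_{y_i}Z\cdot\nabla_yw+\mathcal R\\
&=V_i\dot w+Z\cdot\nabla_y(V_iw)+(\dot c+\mathcal R)\,\partial_{y_i}w+\mathcal R .
\end{align*}
Also $\partial_t\dot w=\partial_\zeta^Iw_t-Z\cdot\nabla_yw_t-\dot v\cdot\nabla_yw$, and $|\nabla_y(c,v)|\le C/c$ with an absolute constant. Therefore
\begin{align*}
\partial_t\dot c-V_i\dot v^i&=\dot c\operatorname{div}_yv-\dot v\cdot\nabla_yc+O(|\mathcal R|/c),\\
\partial_t\dot v^i-V_i\dot c&=\dot c\,\partial_{y_i}c-\dot v\cdot\nabla_yv^i+O(|\mathcal R|/c),\\
\partial_t(Z/c)&=\dot v/c+(Z/c)\cdot\nabla_yv-(Z/c)\,c_t/c .
\end{align*}
Put
\[
E^2=\|d\|_{L^2}^2+\sum_{|I|=k}\|(\dot c,\dot v,Z/c)\|_{L^2}^2,
\]
so that $\|d\|_{H^k}\le C_kE$. The principal part is symmetric with speeds at most $2$, and $B_t$ shrinks at speed $3$. So the boundary terms have a favorable sign, and
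\[
E'\le\Big(\frac{C+C_k\delta_1}{c_*}+C_k\Big)E .
\]
If $C_k\delta_1\le1$, then \eqref{eq:cmin} gives $E\les_k\eps_1(t_*-t)^{-C_0}$, with $C_0$ \emph{independent of $k$}. Fix $k\geq5$ so that $\iota=3/(k-1)$ satisfies $C_0\iota<1$. By \eqref{eq:lag} and interpolation,
\[
\|d_t\|_{C^2}\les\|d\|_{C^3}\les_k\|d\|_{L^\infty}^{1-\iota}\|d\|_{H^k}^\iota\les_k\eps_1^\iota(t_*-t)^{-C_0\iota}.
\]
This is integrable, so $\|d\|_{C^2}\le\delta_1/2$ on $[-1,t_*)$ if $\eps_1$ is small.

Along the flow lines $v$ and $dx^-/dt=(c^2+|v|^2)/2$ are bounded. By our assumption, those with labels in $B_{t_*}$ have endpoints in $M$ at time $t_*$. These endpoints lie in $M'$, because $v$ and $p_t=(c^2-|v|^2)/2$ stay bounded. So the flow continues past $t_*$, and we must have $t_*=1/2$. But then $c\le-1/2+\delta_1<0$ at time $t_*$, a contradiction.
\end{proof}

\subsection{The upper bound}
We first show that near its singularity $W$ is close to a boosted and dilated copy of \eqref{eq:model}. For small $\tau_0$ put $\vartheta_0=\vartheta(\tau_0)$ and
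\[
x^+=\frac{s-T_W-x_1}{2\tau_0},\qquad x^-=\frac{s-T_W+x_1}{\tau_0\vartheta_0^2},\qquad y=\frac{(x_2,x_3)}{\tau_0\vartheta_0}.
\]
Then $-2\,dx^+dx^-+|dy|^2$ is a constant multiple of the Minkowski metric. On $W$, where $x=(R\cos\varphi,R\sin\varphi,z)$, write
\[
(\tau,\sigma,\varphi)=(\tau_0\hat\tau,\ \tau_0^2\hat\sigma,\ \vartheta_0\hat\varphi),\qquad|\hat\tau-1|\le\tfrac1{20},\quad|\hat\sigma|,|\hat\varphi|\le9 .
\]
Let $\tau_0\to0$. By \eqref{eq:pinch1} and \eqref{eq:pinch2}, the functions $\tilde\alpha/\vartheta_0$, $\tilde\beta/\vartheta_0$ and $R/\tau_0$ tend to $\hat\tau$ with all $\hat\sigma$-derivatives. By \eqref{eq:sys} they then converge in $C^\infty$. The function $\Xi=(R-\tau)/(\tau_0\vartheta_0^2)$ is bounded by $1$ at $(\hat\tau,\hat\sigma)=(1,0)$, and $y_2=0$ on $\hat\sigma=0$. Furthermore, in $C^\infty$,
\begin{gather*}
\partial_{\hat\tau}\Xi=\frac{\cos\tilde\alpha+\cos\tilde\beta-2}{2\vartheta_0^2}\to-\frac{\hat\tau^2}2,\qquad
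\partial_{\hat\sigma}\Xi=\frac{\tau_0(\cos\tilde\beta-\cos\tilde\alpha)}{2R\vartheta_0^2}\to0,\\
\partial_{\hat\sigma}y_2=\frac{\tau_0(\sin\tilde\alpha+\sin\tilde\beta)}{2R\vartheta_0}\to1 .
\end{gather*}
Thus, up to a bounded translation in $x^-$,
\[
(x^+,x^-,y_1,y_2)\to\Big(-\hat\tau,\ -\frac{\hat\tau^3}6-\frac{\hat\tau\hat\varphi^2}2,\ \hat\tau\hat\varphi,\ \hat\sigma\Big)\qquad\text{in }C^\infty .
\]
This is the graph \eqref{eq:model}. Fix $\tau_0$ so small that $W$ satisfies the hypothesis of Lemma~\ref{lem:stable} with $\eps_1/2$. Since $s-T_W=\tau_0x^++\tau_0\vartheta_0^2x^-/2$, we may also assume that the curves supplied by that lemma lie in $s\le T_W+1$.

\begin{proof}[Proof of Theorem~\ref{thm:ind}(ii)]
Set $N_0=k+6$. If the claim fails, there is a sequence of data as in (ii) with $S\to\infty$, whose solutions $M_j$ exist beyond $s=T_W+2$. Proposition~\ref{prop:exit} applies with $b=-1$ to the corresponding truncated solutions. Since $L-S\to\infty$, \eqref{eq:agree} and Lemma~\ref{lem:W} show that the data of $M_j$ at time $s_1$ converge to those of $W$ in $H^{N_0-1}\times H^{N_0-2}$ near the base of $\Omega$.

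By Section~\ref{sec:local}(b), applied to $\Omega\cap\{\tau\ge\tau_0/2\}$, the hypersurface $M_j$ satisfies the hypothesis of Lemma~\ref{lem:stable} for large $j$. It therefore contains a timelike curve in $s\le T_W+1$ with no future endpoint. On the other hand, $M_j$ is smooth and timelike on the closed slab $s_1\le s\le T_W+1$, and static outside a compact set. Timelike curves in this slab have bounded speed on the complete surface $\Cat$, so they do have endpoints. This contradiction completes the proof.
\end{proof}

\end{document}
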